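\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sym}{\mathsf{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{A short proof of the path-connectedness of tensor ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Comon, Lim, Qi, and Ye on the path-connectedness of sets of tensors of fixed rank or border rank. Over $\RR$, one argument covers both tensors and symmetric tensors: a hypersurface of redundant decompositions would force a certain form to have too many factors. The Alexander--Hirschowitz theorem is no longer needed, nor is any hypothesis on the dimensions of secant varieties. In particular, the real tensors of rank $r$, or of border rank $r$, form a path-connected set for every $r$ below the complex generic rank. For real symmetric tensors of even order we obtain at most $r+1$ components. The original claim that there are exactly $r+1$ is false; we show that there may be only one.
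\end{abstract}

\keywords{Tensor rank, border rank, symmetric rank, secant variety, path-connectedness}
\subjclass[2020]{15A69, 14N07, 54D05}
\maketitle

\section{Introduction}

Let $\FF=\RR$ or $\CC$, and let $d,n,n_1,\dots,n_d\ge2$. The \emph{rank} of $A\in\FF^{n_1}\otimes\dots\otimes\FF^{n_d}$ and the \emph{symmetric rank} of $A\in\Sym^d(\FF^n)$ are
\[
\rank(A)\coloneqq\min\Bigl\{r: A=\sum_{i=1}^r v_{1,i}\otimes\dots\otimes v_{d,i}\Bigr\},\qquad
\rank_\Sym(A)\coloneqq\min\Bigl\{r: A=\sum_{i=1}^r\pm v_i^{\otimes d}\Bigr\},
\]
with all vectors taken over $\FF$. The signs matter only when $\FF=\RR$ and $d$ is even. The \emph{border ranks} $\overline{\rank}(A)$ and $\overline{\rank}_\Sym(A)$ are the least $r$ for which $A$ is a limit of such sums. In either setting, the \emph{complex generic rank} $r_g$ is the largest border rank that occurs over $\CC$. For $r\ge1$, we consider the sets
\[
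\{A:\rank(A)=r\},\quad \{A:\overline{\rank}(A)=r\},\quad
\{A:\rank_\Sym(A)=r\},\quad \{A:\overline{\rank}_\Sym(A)=r\}.
\]

The main result of Comon, Lim, Qi, and Ye \cite{CLQY} concerns the path-connectedness of these sets. Over $\CC$, all four are path-connected when $r\le r_g$. Over $\RR$, the last two are path-connected when $d$ is odd, $n\ge3$, and
\begin{equation}\label{eq:old1}
r<\frac1n\binom{n+d-1}{d},
\end{equation}
and the first two are path-connected when $r<r_g$ and the secant varieties of the Segre variety satisfy
\begin{equation}\label{eq:old2}
\dim\sigma_r-\dim\sigma_{r-1}>n_1+\dots+n_{d-1}-d+2.
\end{equation}
Those authors suggest that \eqref{eq:old2} might be unnecessary. The simpler proof in this article confirms this. It also replaces \eqref{eq:old1} by $r<r_g$, which follows from \eqref{eq:old1} by counting parameters.

One assertion has to be corrected. For even $d$, Theorems~4.4(ii) and 4.5(ii) of \cite{CLQY} state that the real symmetric sets have exactly $r+1$ components when $n\ge3$ and \eqref{eq:old1} holds. We prove that they have at most $r+1$, and we give an example within this range in which they are connected.

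\subsection*{Outline}
Table~\ref{tab} matches the statements of \cite{CLQY} with ours. The proof of the main result ends in Section~\ref{sec:conn}, and its new part is Section~\ref{sec:codim}. Section~\ref{sec:even} discusses the count in even order, and Section~\ref{sec:ml} treats the companion result on multilinear rank. We do not consider the fundamental and higher homotopy groups that are also studied in \cite{CLQY}.

\begin{table}[ht]
\centering
\caption{Where the connectedness results are proved.}\label{tab}
\small
\begin{tabular}{l|l|l}
 & In \cite{CLQY} & Here\\ \hline\hline
$X$-rank and border $X$-rank over $\CC$ & Thms 3.1, 3.7 & Thm~\ref{thm:complex}\\ \hline
symmetric rank and border rank over $\RR$ & Thms 4.4, 4.5 & Thm~\ref{thm:real}(i), (ii)\\ \hline
rank and border rank over $\RR$ & Thm 4.7 & Thm~\ref{thm:real}(iii)\\ \hline
multilinear rank & Thms 8.2, 8.3 & Thm~\ref{thm:ml}
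\end{tabular}
\end{table}

\subsection*{Motivation and earlier work}
The question comes from optimization, since a method that follows a path of tensors of fixed rank stays in the component where it starts. The difficulty is over $\RR$, where removing a hypersurface may disconnect a space. We keep the plan of \cite{CLQY}, which is to show that the $r$-term decompositions whose sum has smaller border rank form a set of codimension at least two. We also keep their bound on the span of the tangent spaces along this set \cite[(4.3)]{CLQY}. They play this bound against the dimension of $\sigma_r$, using the Alexander--Hirschowitz theorem \cite{AH} and Hilbert functions of double points in the symmetric case, and assuming \eqref{eq:old2} otherwise. We count the factors of a single polynomial instead. No separate arguments for rank one or for border rank are required.

The locus where the span of the tangent spaces drops in dimension is essentially the Terracini locus of Ballico and Chiantini \cite{BC}. Ballico, Brambilla, and Fontanari \cite{BBF} determine when it has codimension one for ternary forms. This does happen for some $r<r_g$, so a bound on the dimension of that locus would not suffice here. Rank-one tensors lying in a span of tangent spaces are studied by Ballico, Brambilla, and Santarsiero, and \cite[Section~3]{BBS} contains a more general form of Step~3 in Proposition~\ref{prop:codim}. Reznick \cite{Re} showed that minimal decompositions of a form of even degree can have different numbers of plus signs, which is the phenomenon behind our counterexample.

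\section{Secant varieties and connected sets}\label{sec:back}

Dimensions of varieties are complex dimensions, and \emph{general} means outside a proper algebraic subset. Topological terms refer to the Euclidean topology unless marked otherwise.

\subsection{Secant varieties}
Let $W$ be a finite-dimensional complex vector space, and let $X\subseteq\PP W$ be an irreducible projective variety that is nondegenerate, i.e., whose affine cone $\widehat X$ spans $W$. The \emph{$X$-rank} of $A\in W$ is the least number of points of $\widehat X$ with sum $A$, and \emph{border $X$-rank} is defined by taking limits. We write $\sigma_r\subseteq W$ for the Zariski closure of the points of $X$-rank at most $r$. It is irreducible, $\sigma_0=\{0\}$, and $r_g$ is the least $r$ with $\sigma_r=W$. We have
\begin{equation}\label{eq:strict}
\sigma_{r-1}\ne\sigma_r\quad\text{for }1\le r\le r_g,
\end{equation}
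since otherwise $\sigma_{r-1}$ would be stable under adding points of $\widehat X$, and so would equal $W$.

\subsection{Segre and Veronese varieties}\label{sec:SV}
For tensor rank and symmetric rank, $\widehat X$ is the image of a map $\varphi\colon E\to W$ that is homogeneous of degree $d$:
\begin{align*}
&\text{Segre:}& E&=\CC^{n_1}\times\dots\times\CC^{n_d},& W&=\CC^{n_1}\otimes\dots\otimes\CC^{n_d},& \varphi(v_1,\dots,v_d)&=v_1\otimes\dots\otimes v_d;\\
&\text{Veronese:}& E&=\CC^n,& W&=\Sym^d(\CC^n),& \varphi(v)&=v^{\otimes d}.
\end{align*}
The polynomials $\lambda\circ\varphi$ with $\lambda\in W^*$ are, respectively, the multilinear forms and the forms of degree $d$. For $x=(x_1,\dots,x_r)\in E^r$, let
\[
s_r(x)\coloneqq\varphi(x_1)+\dots+\varphi(x_r),\qquad
\T(x)\coloneqq\operatorname{im}(ds_r)_x=\T(x_1)+\dots+\T(x_r).
\]
Terracini's lemma \cite[Section~5.3]{L}, which is generic smoothness for $s_r$, says that for general $x$ the variety $\sigma_r$ is smooth at $s_r(x)$ with tangent space $\T(x)$. Hence, for general $(x,y)\in E^{r-1}\times E$,
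\begin{equation}\label{eq:delta}
\delta_r\coloneqq\dim\sigma_r-\dim\sigma_{r-1}=\dim\bigl(\T(x,y)/\T(x)\bigr)=\dim\bigl(\text{image of $\widehat X$ in $W/\T(x)$}\bigr).
\end{equation}
This image is an irreducible cone spanning $W/\T(x)$. If its dimension is at most one, then it is a linear subspace, so it equals $W/\T(x)$ and $\sigma_r=W$. This proves the classical lemma of Palatini:
\begin{equation}\label{eq:pal}
\delta_r\ge2\quad\text{for }1\le r<r_g.
\end{equation}

\subsection{Connected sets}
We use three standard facts.
\begin{enumerate}[\upshape (A)]
\item A nonempty Zariski open subset of an irreducible complex variety is dense and connected \cite[Theorem~2.33, Corollary~4.16]{Mu}.
\item A connected semialgebraic set is path-connected \cite[Sections~2.4, 2.5]{BCR}. In particular, if $U$ is connected, $S$ is semialgebraic, and $U\subseteq S\subseteq\overline U$, then $S$ is path-connected.
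\item If $Z\subseteq\CC^N$ is algebraic of codimension at least two, then $\RR^N\setminus Z$ is path-connected and dense in $\RR^N$.
\end{enumerate}
For (C), recall that a nonzero polynomial cannot vanish on a nonempty open subset of $\RR^N$. Given $a,b\in\RR^N\setminus Z$, the complex lines joining $a$ or $b$ to points of $Z$ lie in a proper algebraic subset. For any real $c$ outside it, the segments $[a,c]$ and $[c,b]$ avoid $Z$.

Sets of fixed rank or border rank are semialgebraic by the Tarski--Seidenberg theorem, so (B) applies to them.

\section{Path-connectedness over $\CC$}

\begin{theorem}[Connectedness of complex rank and border rank]\label{thm:complex}
Let $X\subseteq\PP W$ be an irreducible nondegenerate complex projective variety, and let $1\le r\le r_g$. Then the points of $X$-rank $r$ form a path-connected set, and so do the points of border $X$-rank $r$.
\end{theorem}

\begin{proof}
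The points of $X$-rank at most $r$ form a Zariski dense constructible subset of $\sigma_r$. By \eqref{eq:strict}, it contains a nonempty Zariski open subset $U$ of $\sigma_r$ that misses $\sigma_{r-1}$. Both sets lie between $U$ and $\sigma_r$. Apply (A) and (B).
\end{proof}

The Segre and Veronese cases give the four complex sets of the introduction.

\section{Path-connectedness over $\RR$}

\subsection{Redundant decompositions}\label{sec:codim}
In the notation of Section~\ref{sec:SV}, the decompositions to be avoided form the complex algebraic set
\[
Z\coloneqq s_r^{-1}(\sigma_{r-1})\subseteq E^r.
\]
We first show that a hypersurface in $Z$ puts many rank-one tensors in the tangent spaces of $\sigma_{r-1}$.

\begin{lemma}\label{lem:line}
Suppose that $\delta_r\ge2$ and that $Z$ contains an irreducible hypersurface $H$ of $E^r$. Then for general $x\in E^{r-1}$ and every $y\in E$ with $(x,y)\in H$, we have $\varphi(y)\in\T(x)$.
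\end{lemma}

\begin{proof}
Since $s_r(H)\subseteq\sigma_{r-1}$, the differential of $s_r$ has rank at most $\dim\sigma_{r-1}$ on the tangent hyperplane of $H$ at any smooth point $p$. Thus $\dim\T(p)\le\dim\sigma_{r-1}+1<\dim\sigma_r$. So $H$ lies in the proper algebraic subset
\[
D\coloneqq\{p\in E^r:\dim\T(p)<\dim\sigma_r\},
\]
and, being a hypersurface, is an irreducible component of $D$. The connected group $\CC\setminus\{0\}$, acting by $(x,y)\mapsto(x,ty)$, preserves $D$ because $\T(ty)=\T(y)$. It therefore preserves $H$. Hence for $(x,y)\in H$, the whole line $s_{r-1}(x)+\CC\varphi(y)$ lies in $\sigma_{r-1}$. Its direction belongs to the tangent space of $\sigma_{r-1}$ at $s_{r-1}(x)$, which is $\T(x)$ for general $x$.
\end{proof}

The lemma involves $r-1$ general points. The idea is to take $r$ general points and apply it to each choice of $r-1$ of them.

\begin{proposition}\label{prop:codim}
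Let $1\le r<r_g$. In the Veronese case, assume that $n\ge3$ and $(n,d,r)\ne(3,3,3)$. Then $Z$ has codimension at least two in $E^r$.
\end{proposition}

\begin{proof}
By \eqref{eq:strict}, $Z\ne E^r$. Suppose that $Z$ contains the zero set of an irreducible polynomial $P$ on $E^r$. By \eqref{eq:pal}, Lemma~\ref{lem:line} applies to this hypersurface.

\textsc{Step 1:} \emph{$P$ involves at least two of its $r$ arguments.} As $Z$ is invariant under permutations of the arguments, we may assume that $P=P(x_1,\dots,x_k,y)$ involves exactly the first $k$ and the last, where $0\le k\le r-1$. Suppose $k=0$. Since $\varphi^{-1}(0)$ has codimension at least two, $P$ has a zero $y$ with $\varphi(y)\ne0$, and $E^{r-1}\times\{y\}\subseteq Z$. The group $\prod_j\GL_{n_j}(\CC)$, or $\GL_n(\CC)$ in the Veronese case, preserves $Z$, and the orbit of $y$ is dense in $E$. This gives $Z=E^r$, a contradiction. So $1\le k\le r-1$.

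\textsc{Step 2:} \emph{Counting factors.} Take a general $x=(x_1,\dots,x_r)\in E^r$. Since $r<r_g$, some nonzero $\lambda\in W^*$ vanishes on $\T(x)$. Let $f\coloneqq\lambda\circ\varphi\ne0$. For each $k$-element subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,r\}$, let
\[
P_I(y)\coloneqq P(x_{i_1},\dots,x_{i_k},y).
\]
Apply Lemma~\ref{lem:line} to $r-1$ of the points $x_i$, beginning with $x_{i_1},\dots,x_{i_k}$. It shows that $f$ vanishes wherever $P_I$ does. So every irreducible factor of every $P_I$ divides $f$.

As polynomials on $E^r\times E$, the $P_I$ are irreducible and involve different sets of arguments. The common zeros of any two thus have codimension at least two, and the same holds in the fiber $E$ over our general $x$. In other words, the polynomials $P_I(y)$ are pairwise coprime. There are $\binom rk\ge r\ge2$ of them.

In the Segre case, $P$ involves some vector $v_j$ of $y=(v_1,\dots,v_d)$. As $x$ is general, each $P_I$ has an irreducible factor involving $v_j$. Then $f$ has degree at least two in $v_j$, which is impossible for a multilinear form. This finishes the Segre case. In the Veronese case, $f$ has at least $r$ distinct irreducible factors, so $r\le d$.

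\textsc{Step 3:} \emph{The Veronese case with $r\le d$.} Take a general $x\in E^{r-1}$, and let $Y$ be an irreducible component of $\{y:P(x_1,\dots,x_k,y)=0\}$. Then $\dim Y=n-1\ge2$ and $\varphi(Y)\subseteq\T(x)$. List $x_1,\dots,x_{r-1}$ and $d-r$ zero vectors, in any order, as $z_1,\dots,z_{d-1}$. Put $z_0=z_d=0$ and $L_i\coloneqq\spn(z_{i-1},z_i)$ for $1\le i\le d$.

If $y$ lies in no $L_i$, choose linear forms $\ell_i$ vanishing on $L_i$ but not at $y$. The form $\ell_1\cdots\ell_d$ vanishes doubly at each $x_j$, so the corresponding element of $W^*$ vanishes on $\T(x)$ but not at $\varphi(y)$. Thus $y\notin Y$. It follows that $Y$ lies in some $L_i$. Hence $n=3$ and $Y=\spn(x_a,x_b)$ for some $a\ne b$, so that $3\le r\le d$. No three of the $x_j$ are linearly dependent, so $x_a$ and $x_b$ must be adjacent in every listing. If $d\ge4$, a listing with $z_1=x_a$ and $z_3=x_b$ contradicts this. So $(n,d,r)=(3,3,3)$, which was excluded.
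\end{proof}

\subsection{Real rank and real border rank}\label{sec:conn}

\begin{theorem}[Connectedness of real rank and border rank]\label{thm:real}
Let $1\le r<r_g$.
\begin{enumerate}[\upshape (i)]
\item If $n\ge3$ and $d$ is odd, then the sets
\[
\{A\in\Sym^d(\RR^n):\rank_\Sym(A)=r\}\quad\text{and}\quad\{A\in\Sym^d(\RR^n):\overline{\rank}_\Sym(A)=r\}
\]
are path-connected.
\item If $n\ge3$ and $d$ is even, then each of these sets has at most $r+1$ path components.
\item The sets
\[
\{A\in\RR^{n_1}\otimes\dots\otimes\RR^{n_d}:\rank(A)=r\}\quad\text{and}\quad
\{A\in\RR^{n_1}\otimes\dots\otimes\RR^{n_d}:\overline{\rank}(A)=r\}
\]
are path-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be one of the sets, and leave aside for now the symmetric case $(n,d,r)=(3,3,3)$. For $0\le i\le r$, let
\[
s_{r,i}(x)\coloneqq\varphi(x_1)+\dots+\varphi(x_i)-\varphi(x_{i+1})-\dots-\varphi(x_r),\qquad
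U_i\coloneqq s_{r,i}\bigl(E(\RR)^r\bigr)\setminus\sigma_{r-1},
\]
where $E(\RR)$ is the space of real points of $E$. Multiplying the last $r-i$ arguments by a $d$th root of $-1$ turns $s_r$ into $s_{r,i}$, so $s_{r,i}^{-1}(\sigma_{r-1})$ has codimension at least two by Proposition~\ref{prop:codim}. By (C), $U_i$ is connected and dense in $s_{r,i}(E(\RR)^r)$. Its points are real $r$-term sums outside $\sigma_{r-1}$, so their real rank and real border rank both equal $r$. Therefore
\begin{equation}\label{eq:sandwich}
U_0\cup\dots\cup U_r\subseteq S\subseteq\overline{U_0}\cup\dots\cup\overline{U_r}.
\end{equation}
By (B), each $S\cap\overline{U_i}$ is path-connected, which gives (ii). In (i) and (iii), the signs can be absorbed into real vectors, so all the $U_i$ coincide.

For $(n,d,r)=(3,3,3)$, let $U$ be the image under $s_3$ of the ordered bases of $\RR^3$. Reordering a basis does not change its image, so $U$ is also the image of the positively oriented bases, and is connected. Its elements have rank three as $3\times9$ matrices, so they lie outside $\sigma_2$. Again $U\subseteq S\subseteq\overline U$.
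\end{proof}

The last case does need its own argument, though it is not excepted in \cite[Proposition~4.3]{CLQY}. Binary cubics have complex border rank at most two, so there $Z$ contains the hypersurface $\det(x_1,x_2,x_3)=0$.

We add two comments on part (iii) when $r=r_g$. First, it can fail. In $\RR^2\otimes\RR^2\otimes\RR^4$ we have $r_g=4$. Every hyperplane of $2\times2$ matrices is spanned by rank-one matrices, so the rank-four tensors are those that are invertible as $4\times4$ matrices, and they form two components.

Second, it remains true if $\delta_r=n_1+\dots+n_d-d+1$, which is the nondefectivity condition displayed before \cite[Corollary~4.8]{CLQY}. Indeed, if $Z$ contained a hypersurface, then by Lemma~\ref{lem:line} the coordinates of the multilinear map $E\to W/\T(x)$ would have a nonconstant common factor, for general $x\in E^{r-1}$. Dividing by it leaves a map that is multilinear in fewer than $d$ of the vectors, so \eqref{eq:delta} would give a smaller $\delta_r$. Thus $Z$ has codimension at least two and the proof above applies.

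\subsection{The number of components in even order}\label{sec:even}
For small $r$, the classical catalecticant argument (see \cite[Section~2]{Re}) separates the sets $U_i$.

\begin{proposition}\label{prop:small}
In Theorem~\ref{thm:real}(ii), suppose that $d=2$ or $r\le d/2+1$. Then the set of symmetric rank $r$ has exactly $r+1$ components, and the set of symmetric border rank $r$ is disconnected.
\end{proposition}

\begin{proof}
For $d=2$ the two sets agree, and this is Sylvester's law of inertia. Otherwise, regard $A\in\Sym^d(\RR^n)$ as a symmetric matrix of size $n^{d/2}$. If $A=s_{r,i}(x)$ has symmetric rank $r$, then the $x_j$ are pairwise nonproportional. Products of $d/2\ge r-1$ linear forms separate each from the others, so the $x_j^{\otimes d/2}$ are linearly independent. The matrix thus has rank $r$ and exactly $i$ positive eigenvalues. So $i$ is a locally constant function on the set of symmetric rank $r$, and it takes $r+1$ values.

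The set $s_{r,r}(E(\RR)^r)$ is closed, since $\sum_j\lVert x_j\rVert^d$ is a linear function of $s_{r,r}(x)$. A point of $\overline{U_r}$ of symmetric border rank $r$ therefore has $r$ positive eigenvalues, and lies in no other $\overline{U_i}$. By \eqref{eq:sandwich}, the second set is disconnected.
\end{proof}

The count $r+1$ already fails for $(n,d,r)=(3,4,4)$, which satisfies \eqref{eq:old1}. The quartic $u^3v$ has real symmetric rank four \cite[Theorem~3.1(2)]{Re}. It is the limit of $((u+tv)^4-u^4)/(4t)$ as $t\to0$, so it lies in $\overline{U_1}\cap\overline{U_2}\cap\overline{U_3}$. The set of symmetric rank four thus has at most three components.

We end the section by showing that all the $U_i$ can lie in one component. This example is our only use of the Alexander--Hirschowitz theorem \cite{AH}, in the following special case: for $n=3$, $d=12$, and general $x\in E^{30}$, the space $\T(x)$ is a hyperplane in the $91$-dimensional space $W$.

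\begin{proposition}\label{prop:counter}
Let $n\ge4$, $d=12$, and $r=31$, so that \eqref{eq:old1} holds. Then both sets in Theorem~\ref{thm:real}(ii) are path-connected.
\end{proposition}

\begin{proof}
We first work in three variables. A nonnegative form of degree $2m$ with $m+1$ zeros on a real projective line vanishes on that line, and is then divisible by the square of its equation. Consider the $28$ points $(a,b,1)$ with $a,b$ nonnegative integers and $a+b\le6$. Dividing out the lines $b=0,1,\dots,5$ in turn, we see that no nonzero nonnegative form of degree $12$ vanishes at all of them. By compactness of the unit sphere in the space of forms, this property survives small perturbations of the points. So we may choose $x\in(\RR^3)^{30}$ that has this property and for which $\T(x)$ is a hyperplane $\ker\lambda$, with $\lambda$ real. The form $f=\lambda\circ\varphi$ vanishes at every $x_j$, so it takes both signs, say $f(y_+)>0>f(y_-)$.

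Fix $0\le i\le30$, and define
\[
\Psi_\pm\colon(\RR^3)^{30}\times\RR\to\Sym^{12}(\RR^3),\qquad
\Psi_\pm(x',t)\coloneqq s_{30,i}(x')\pm t\varphi(y_\pm).
\]
These maps agree on $t=0$. Since $\lambda(\pm\varphi(y_\pm))>0$, both are local diffeomorphisms at $(x,0)$, and near this point they send $t>0$ to the same side of the image of $t=0$. The two images of $t>0$ therefore share a nonempty open set, and hence a point $B\notin\sigma_{30}$.

Now view $B$ in $\Sym^{12}(\RR^n)$. It is still outside $\sigma_{30}$, since a projection $\CC^n\to\CC^3$ fixes $B$ and does not raise border rank. Thus $B\in U_i\cap U_{i+1}$. As $i$ was arbitrary, $U_0\cup\dots\cup U_{31}$ is connected, and \eqref{eq:sandwich} and (B) finish the proof.
\end{proof}

\section{Path-connectedness of multilinear rank}\label{sec:ml}

The $i$th \emph{flattening} of $A\in\FF^{n_1}\otimes\dots\otimes\FF^{n_d}$ is $A$ viewed as an $n_i\times\prod_{j\ne i}n_j$ matrix. The ranks of the $d$ flattenings form the \emph{multilinear rank} $(r_1,\dots,r_d)$, and they satisfy $r_i\le\prod_{j\ne i}r_j$. We use the codimension counts of \cite[Sections~8, 9]{CLQY}, with a group action in place of the vector bundles used there. The parity condition below is missing from \cite[Theorem~8.2(ii)]{CLQY}.

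\begin{theorem}[Connectedness of multilinear rank]\label{thm:ml}
Let $r_1,\dots,r_d\ge1$, and suppose that the set $M$ of tensors of multilinear rank $(r_1,\dots,r_d)$ is nonempty. Then $M$ is path-connected, with one exception: it has two components if $\FF=\RR$, there is an $i$ with $n_i=r_i=\prod_{j\ne i}r_j$, and $r_i/r_j$ is even whenever $r_j<n_j$.
\end{theorem}

\begin{proof}
Let $G$ be the identity component of $\prod_j\GL_{n_j}(\FF)$, and let $C\coloneqq M\cap(\FF^{r_1}\otimes\dots\otimes\FF^{r_d})$. The group $G$ acts transitively on the possible tuples of column spaces of the flattenings, and paths of such tuples lift to $G$. So $M=G\cdot C$, and every path in $M$ has the form $g(t)\cdot c(t)$ for paths in $G$ and $C$.

In $\CC^{r_1}\otimes\dots\otimes\CC^{r_d}$, the $i$th flattening drops rank in codimension $\prod_{j\ne i}r_j-r_i+1$. By (A) and (C), the set $C$ is path-connected unless $\FF=\RR$ and $r_i=\prod_{j\ne i}r_j$ for some $i$. In that case $C$ is nonempty and $\GL_{r_i}(\RR)$-invariant, so the $i$th flattening identifies it with $\GL_{r_i}(\RR)$, whose two components are given by the sign of the determinant. An element of $G$ that takes a point of $C$ into $C$ restricts to maps $h_j\in\GL_{r_j}(\RR)$, and multiplies this determinant by $\prod_{j=1}^d(\det h_j)^{r_i/r_j}$. We can have $\det h_j<0$ exactly when $r_j<n_j$. So the two components are joined in $M$ exactly when some $j$, possibly $i$ itself, has $r_j<n_j$ and $r_i/r_j$ odd.
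\end{proof}

Likewise, the symmetric tensors of multilinear rank $(r,\dots,r)$ are the translates of those in $\Sym^d(\FF^r)$ by the identity component of $\GL_n(\FF)$. The remaining tensors in $\Sym^d(\CC^r)$ lie in an $(r-1)$-parameter family of subspaces of codimension $\binom{r+d-2}{d-1}$. This number is at least $r$, and is at least $r+1$ when $r\ge2$ and $d\ge3$. By (A) and (C), the set is always path-connected over $\CC$, and is path-connected over $\RR$ when $r\ge2$ and $d\ge3$, as in \cite[Theorems~9.2(iv), 9.3]{CLQY}.

\section{Conclusion}

Below the generic rank, the connectedness of real tensor ranks does not depend on knowing the dimensions of secant varieties. It is enough that some hyperplane is tangent at $r$ general rank-one tensors. For real symmetric tensors of even order, both $1$ and $r+1$ occur as the number of components, and we have not determined this number for all $(n,d,r)$.

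\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz, Polynomial interpolation in several variables, \emph{J. Algebraic Geom.} 4 (1995), 201--222.

\bibitem{BBF} E.~Ballico, M.~C. Brambilla, and C.~Fontanari, Terracini loci and a codimension one Alexander--Hirschowitz theorem, arXiv:2407.18751, 2024.

\bibitem{BBS} E.~Ballico, M.~C. Brambilla, and P.~Santarsiero, On the strong base locus of a projective variety, arXiv:2603.15103, 2026.

\bibitem{BC} E.~Ballico and L.~Chiantini, On the Terracini locus of projective varieties, \emph{Milan J. Math.} 89 (2021), 1--17.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CLQY} P.~Comon, L.-H. Lim, Y.~Qi, and K.~Ye, Topology of tensor ranks, arXiv:1804.08060, 2018. Statements and numbering refer to the version of April 2018.

\bibitem{L} J.~M. Landsberg, \emph{Tensors: Geometry and Applications}, American Mathematical Society, Providence, RI, 2012.

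\bibitem{Mu} D.~Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties}, Springer, Berlin, 1976.

\bibitem{Re} B.~Reznick, Laws of inertia in higher degree binary forms, arXiv:0906.5559, 2009.

\end{thebibliography}
\end{document}
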